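\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}

\def\e{\varepsilon}
\def\Z{\mathbb Z}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cI{\mathcal I}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\wt{\widetilde}
\def\Hom{\operatorname{Hom}}
\def\RHom{\operatorname{RHom}}
\def\Ext{\operatorname{Ext}}
\def\GK{\operatorname{GKdim}}
\def\gldim{\operatorname{gldim}}
\def\rank{\operatorname{rank}}
\def\disc{\operatorname{disc}}
\def\grmod{\operatorname{\mathsf{grmod}}}
\def\GrMod{\operatorname{\mathsf{GrMod}}}
\def\qgr{\operatorname{\mathsf{qgr}}}
\def\coh{\operatorname{\mathsf{coh}}}
\def\Db{\mathsf{D^b}}
\def\RG{\mathrm{R}\Gamma}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
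\newtheorem{ntn}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Reconstruction of noncommutative hypersurfaces]{Reconstruction of noncommutative projective spaces and hypersurfaces from their derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bondal and Orlov recovered a smooth projective variety with ample or anti-ample canonical bundle from its derived category. We prove a noncommutative version for hypersurfaces, which recovers the graded algebra itself. Let $A$ and $B$ be domains that define smooth noncommutative hypersurfaces of the same degree and of dimension at least three, not of Calabi--Yau type. Suppose that $A$ lies in an irreducible flat family together with an integral commutative hypersurface, a skew polynomial algebra, or one of certain Ore extensions. Then $\mathsf{D^b}(\operatorname{\mathsf{qgr}} A)$ and $\mathsf{D^b}(\operatorname{\mathsf{qgr}} B)$ are equivalent if and only if $B$ is a Zhang twist of $A$. In degree one, this applies to Sklyanin algebras, regular graded Clifford algebras and quantum PBW algebras in any number $n\geq4$ of variables. As an application, we classify the derived categories of $(\pm1)$-skew quadric hypersurfaces for every $n\geq 3$.
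\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We fix an algebraically closed field $k$. Statements on skew quadrics assume $\operatorname{char}k\neq2$. All equivalences are $k$-linear, and equivalences of triangulated categories are exact.

A basic question about a derived category is how much it remembers of the space from which it comes. For varieties, the fundamental answer is due to Bondal and Orlov.

\begin{thm}[{\cite{BO}}]\label{thm.BO}
Let $X$ and $Y$ be smooth projective varieties such that $\omega_X$ or $\omega_X^{-1}$ is ample. If $\Db(\coh X)\cong\Db(\coh Y)$, then $X\cong Y$.
\end{thm}

For hypersurfaces of dimension at least three, the Grothendieck--Lefschetz theorem then recovers the homogeneous coordinate ring. The purpose of this paper is to prove a noncommutative version of this combined statement.

The space attached to a noetherian graded algebra $A$ is the category $\qgr A$ of finitely generated graded modules modulo finite-dimensional ones \cite{AZ}. A Zhang twist of $A$ has the same category of graded modules \cite{Zh}, so the most one can hope for is to recover $A$ up to twist. For noncommutative projective planes, $\qgr A$ does determine $A$ up to twist (see \cite{StV}, \cite{AOU}). Higashitani and Ueyama \cite{HU2} proved this for $(\pm1)$-skew polynomial algebras. For $(\pm1)$-skew quadrics, Ueyama constructed a full strong exceptional sequence and used it to treat the derived categories of surfaces.

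\begin{ntn}\label{ntn.skew}
Let $\e=(\e_{ij})$ be a symmetric $n\times n$ matrix with entries $\pm1$ and with $\e_{ii}=1$.
\begin{enumerate}
\item $S_\e=k\langle x_1,\dots,x_n\rangle/(x_ix_j-\e_{ij}x_jx_i)$ and $A_\e=S_\e/(x_1^2+\cdots+x_n^2)$.
\item $G_\e$ is the graph on $\{1,\dots,n\}$ in which $i\neq j$ are joined when $\e_{ij}=1$.
\item The \emph{mutation} at $i$ changes the signs of $\e_{ij}$ and $\e_{ji}$ for all $j\neq i$. Two graphs are \emph{mutation equivalent} if they become isomorphic after finitely many mutations.
\end{enumerate}
\end{ntn}

\begin{thm}[{\cite[Theorem 1.5 and Section 4]{U}}]\label{thm.U}
Let $n\geq3$, and let $r$ be the nullity over $\mathbb F_2$ of the adjacency matrix of $G_\e$, bordered by a row and a column of ones with $0$ in the corner.
\begin{enumerate}
\item $\Db(\qgr A_\e)$ has a full strong exceptional sequence of length $n-2+2^r$.
\item For $n=4$, we have $\Db(\qgr A_\e)\cong\Db(\qgr A_{\e'})$ if and only if $G_\e$ and $G_{\e'}$ are mutation equivalent.
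\end{enumerate}
\end{thm}

Part (2) was obtained by computing Hochschild cohomology in each of three cases; see also \cite[Appendix]{HWY}. We use a different method, which works in all higher dimensions and for hypersurfaces of other degrees.

\begin{ntn}\label{ntn.main}
\begin{enumerate}
\item A \emph{quantum polynomial algebra of dimension $n$} is a noetherian AS-regular algebra of dimension $n$ with Hilbert series $(1-t)^{-n}$.
\item A \emph{hypersurface of degree $e$ in $n$ variables} is an algebra $A=S/(f)$, where $S$ is a quantum polynomial algebra of dimension $n\geq3$ and $f\in S_e$ is a regular normal element with $e\geq1$. It is \emph{smooth} if $\gldim(\qgr A)<\infty$.
\item A \emph{model algebra} is an iterated Ore extension $C[y_1;\sigma_1]\cdots[y_r;\sigma_r]$ by graded automorphisms, with $r\geq0$ and $\deg y_i=1$. Here $C$ is either $k$, a quantum polynomial algebra of dimension $3$, or a commutative graded domain $k[x_1,\dots,x_m]/(F)$ with $m\geq3$ and $\deg F\geq1$.
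\item $A$ is a \emph{deformation} of $A'$ if both occur as closed fibers of one flat family of locally finite connected graded algebras over an irreducible variety.
\end{enumerate}
\end{ntn}

In (4), $A$ may be any member of the family, not only a general one. Our main result is as follows.

\begin{thm}[Theorem \ref{thm.main}]\label{thm.intro}
Let $A$ and $B$ be smooth hypersurfaces of degree $e$ which are domains. Suppose that $A$ has $n\geq5$ variables, that $e\neq n$, and that $A$ is a deformation of a model algebra. Then the following are equivalent.
\begin{enumerate}
\item $B$ is isomorphic to a Zhang twist of $A$.
\item $\GrMod A\cong\GrMod B$.
\item $\qgr A\cong\qgr B$.
\item $\Db(\qgr A)\cong\Db(\qgr B)$.
\end{enumerate}
\end{thm}

No deformation hypothesis is placed on $B$. A quantum polynomial algebra $A$ is the smooth hypersurface $A[z]/(z)$ of degree one, so the theorem includes noncommutative projective spaces.

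\begin{cor}\label{cor.intro}
Let $A$ and $B$ be quantum polynomial algebras which are domains. Suppose that $A$ has dimension at least $4$ and is a deformation of a model algebra, for instance of a polynomial or skew polynomial algebra. Then $\Db(\qgr A)\cong\Db(\qgr B)$ if and only if $B$ is isomorphic to a Zhang twist of $A$.
\end{cor}

This covers Sklyanin algebras, regular graded Clifford algebras and algebras with a quantum PBW basis (Example \ref{ex.list}). As far as we know, even the implication (3)$\Rightarrow$(1) is new in this generality. Mizuno \cite{Miz} has studied the implication (4)$\Rightarrow$(3) for noncommutative projective schemes under ampleness hypotheses. That work concerns the abelian category rather than the graded algebra, and we do not use it.

In Section 4, we apply the theorem to complete the classification begun in Theorem \ref{thm.U}.

\begin{thm}[Theorem \ref{thm.skew}]
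For skew quadrics in any numbers $n,n'\geq3$ of variables, $\Db(\qgr A_\e)\cong\Db(\qgr A_{\e'})$ if and only if $G_\e$ and $G_{\e'}$ are mutation equivalent.
\end{thm}

The proof of Theorem \ref{thm.BO} relies on points, and $\qgr A$ may have very few of them. We work instead with the images $E_j$ of the objects $\cB(j)$ under a derived equivalence. These are rigid complexes of generic rank one, so they deform with $A$. On the generic fiber of the family, their reflexive hulls have so many homomorphisms that their discriminants are at most zero. Specializing to the model algebra, we show that these hulls are free. Specializing back to $A$ gives the twist.

Some ingredients have well-known sources. The lifting of rigid complexes is standard deformation theory, as in Rickard \cite{Ri}, and the passage from $\qgr A$ to graded modules follows Orlov \cite{O}. Our discriminant extends the invariant of rank one modules on quantum planes used in \cite{dNV} and \cite{NS}. Condition (B3) below is patterned on Bogomolov's inequality and on Grothendieck's Lefschetz argument.

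We have not been able to remove the deformation hypothesis on $A$, and we know no example showing that it is necessary. The restrictions $n\geq5$ and $e\neq n$ are those of the commutative argument. For the phenomena that arise on quadric surfaces, see \cite{V2}, \cite{SV}, \cite{MUW}.

\section{Preliminaries}

\subsection{Basic Notation}
Graded algebras are connected and locally finite. Modules are graded right modules unless we say otherwise. We write $M(a)$ for the shift with $M(a)_i=M_{a+i}$, and $M_\tau$ for the twist by a graded algebra automorphism $\tau$. We put
\[\Ext^q_A(M,N)_m=\Ext^q_{\GrMod A}(M,N(m)),\qquad M^*=\Hom_A(M,A).\]
The Hilbert series of $M$ is $H_M$. The quotient functor is $\pi:\grmod A\to\qgr A$, and we write $\cM=\pi M$ and $\cA=\pi A$.

Put $\check A_{ij}=\Hom_{\GrMod A}(A(i),A(j))=A_{j-i}$. We use the following description of twists.

\begin{lem}[{\cite{Zh}, \cite{Si}}]\label{lem.twist}
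$B$ is isomorphic to a Zhang twist of $A$ if and only if there are linear bijections $\check B_{ij}\to\check A_{ij}$, for all integers $i\leq j$, that are compatible with composition. In this case $\GrMod A\cong\GrMod B$.
\end{lem}

\subsection{Serre Duality}
A hypersurface $A$ of degree $e$ in $n$ variables is a noetherian AS-Gorenstein algebra of dimension $d=n-1$ and Gorenstein parameter $\ell=n-e$, and
\[H_A(t)=(1+t+\cdots+t^{e-1})(1-t)^{-d}.\]
The graded dual of the local cohomology bimodule $H^d_{\mathfrak m}(A)$ is $A_\nu(-\ell)$, where $\nu$ is the Nakayama automorphism \cite{V1}. By \cite{AZ},
\begin{equation}\label{eq.coh}
\Hom_{\qgr A}(\cA,\cA(m))=A_m,\qquad \Ext^q_{\qgr A}(\cA,\cA(m))=0\quad(q\neq0,\,d-1),
\end{equation}
and $\Ext^{d-1}_{\qgr A}(\cA,\cA(m))=0$ for $m>-\ell$. If $A$ is smooth, then $\Db(\qgr A)$ has the Serre functor $(-)_\nu(-\ell)[d-1]$ by \cite[Appendix A]{dNV}, and $\gldim(\qgr A)=d-1$.

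\begin{lem}\label{lem.dim}
Smooth hypersurfaces $A$ and $B$ with $\Db(\qgr A)\cong\Db(\qgr B)$ have the same number of variables.
\end{lem}

\begin{proof}
Let $E\in\Db(\qgr A)$ correspond to $\cB$, and write $\omega=(-)_\nu(-\ell)$ on both sides. We have $\Hom(\cB,\omega^m\cB)\neq0$ for infinitely many $m\in\Z$. An equivalence commutes with Serre functors, so $\Hom(E,\omega^mE[m(d_A-d_B)])\neq0$ for these $m$. Since $\omega$ is exact on $\qgr A$ and $A$ is smooth, the degrees $q$ with $\Hom(E,\omega^mE[q])\neq0$ are bounded independently of $m$. Thus $d_A=d_B$.
\end{proof}

\subsection{Truncated Sections}
Let $\RG$ be the derived functor of the graded sections functor $\cM\mapsto\bigoplus_i\Hom(\cA,\cM(i))$, and let $\RG_{\geq a}$ be its part in internal degrees $\geq a$.

\begin{lem}\label{lem.sec}
Let $A$ be a hypersurface.
\begin{enumerate}
\item {\rm(\cite[Section 2]{O})} For $E\in\Db(\qgr A)$, we have $\RG_{\geq a}E\in\Db(\grmod A)$ and $\pi\RG_{\geq a}E\cong E$. If the cohomology of $N\in\Db(\grmod A)$ lies in internal degrees $\geq a$, then $\pi$ induces an isomorphism
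\[\Hom(N,\RG_{\geq a}E)\cong\Hom(\pi N,E).\]
\item Let $A$ be smooth and $M,N\in\grmod A$. There is $m_0$ such that $\Ext^q_A(M,N_\tau)_m=0$ for all $q\geq d$, all $m\geq m_0$ and all graded automorphisms $\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (2). The cohomology of the cone of $N_\tau\to\RG\cN_\tau$ consists of the finitely many local cohomology modules of $N_\tau$. They vanish in large internal degrees \cite{AZ}, with a bound independent of $\tau$. The degrees of the generators in a minimal free resolution of $M$ are bounded below. Hence there is $m_0$, independent of $\tau$, with
\[\Ext^q_A(M,N_\tau)_m\cong\Ext^q_{\qgr A}(\cM,\cN_\tau(m))\]
for all $q$ and all $m\geq m_0$. The right side is zero for $q\geq d$.
\end{proof}

\section{Reconstruction}

\subsection{Discriminants}
Let $A$ be a noetherian graded domain over an arbitrary field, and let $Q$ be its graded quotient ring. The \emph{rank} of a module is the dimension of its localization over $Q$. A map or a complex has a property \emph{generically} if it has that property after applying $-\otimes_AQ$. Consider the following condition, which holds for hypersurfaces.
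\begin{enumerate}
\item[(B1)] $H_A$ has a pole of order $d$ at $t=1$, and every finitely generated left or right module has Hilbert series in $(1-t)^{-d}\Z[t^{\pm1}]$.
\end{enumerate}
Under (B1), $\GK M$ is the order of the pole of $H_M$ at $1$. We set $\GK0=-\infty$.

Put $\rho_M=H_M/H_A$. Since $\rho_{A/aA}=1-t^{\deg a}$ for homogeneous $a\neq0$, torsion modules have $\rho_M(1)=0$. It follows that $\rho_M(1)=\rank M$ in general. If $M$ has rank one, we define its \emph{discriminant} by
\[\rho_M(t)\rho_M(t^{-1})=1-\disc(M)(1-t)^2+O((1-t)^3).\]
Equivalently, $-\disc(M)$ is the second derivative of $\log\rho_M(\exp u)$ at $u=0$. It is invariant under shifts, and $\disc(A)=0$.

Suppose that $N\subset M$ and $\GK M/N\leq d-2$. Then $\rho_{M/N}=c(1-t)^2+\cdots$ with $c\geq0$, and $\disc N=\disc M+2c$. Therefore
\begin{equation}\label{eq.disc}
\disc N\geq\disc M,\quad\text{with equality if and only if }\GK M/N\leq d-3.
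\end{equation}

We call a right ideal $I$ \emph{almost free} if it embeds in some $A(a)$ with cokernel of GK dimension at most $d-3$. We need two more conditions.
\begin{enumerate}
\item[(B2)] For every $M\in\grmod A$, we have $\Ext^q_A(M,A)=0$ for $q<d-\GK M$, and $\GK\Ext^q_A(M,A)\leq d-q$ for all $q$.
\item[(B3)] Every nonzero graded right ideal $I$ with $\disc I\leq0$ is almost free.
\end{enumerate}
Condition (B2) holds if $A$ is Auslander--Gorenstein and Cohen--Macaulay. By \eqref{eq.disc}, condition (B3) implies that $\disc I\geq0$ for every nonzero graded right ideal $I$.

\begin{dfn}
A graded algebra has the \emph{Bogomolov property} if, after every extension of the base field, it is a noetherian domain satisfying (B1), (B2) and (B3).
\end{dfn}

Every nonzero map $I\to A(a)$ is injective, and the Hilbert series of its cokernel depends only on $I$ and $a$. Hence almost freeness descends along field extensions. So do the three conditions, and it suffices to check them over algebraically closed extensions.

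\subsection{Specialization}
Let $V$ be a valuation ring with fraction field $K$ and residue field $\kappa$. Let $\wt A$ be a graded $V$-algebra such that $\wt A_0=V$ and each $\wt A_i$ is free of finite rank. Write $A_K$ and $A_\kappa$ for its fibers, and assume that $A_\kappa$ is a noetherian domain.

We will repeatedly use a standard fact on complexes over local rings.
\begin{itemize}
\item[$(*)$] A bounded below complex $C$ of finite free $V$-modules is the direct sum of a contractible complex and a complex whose $q$-th term has rank $\dim H^q(C\otimes\kappa)$.
\end{itemize}
In particular, $\dim H^q(C\otimes K)\leq\dim H^q(C\otimes\kappa)$. If $H^{q+1}(C\otimes\kappa)=0$, then every class in $H^q(C\otimes\kappa)$ lifts to $H^q(C)$.

\begin{lem}\label{lem.spec}
\begin{enumerate}
\item Let $F$ be a finitely generated graded free $\wt A$-module, and let $\wt N\subset F$ be a graded submodule such that $F/\wt N$ is torsion-free over $V$. Then $\wt N$ and $F/\wt N$ are degreewise free over $V$, and they have resolutions by finitely generated graded free $\wt A$-modules.
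\item $A_K$ is a noetherian domain.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A finitely generated torsion-free $V$-module is free, so $\wt N_i$ is a direct summand of $F_i$. Thus $\wt N\otimes\kappa$ is a submodule of $F\otimes\kappa$, and it is finitely generated. By Nakayama's lemma in each degree, lifts of its generators generate $\wt N$. The kernel of the resulting map from a free module satisfies the same hypothesis, and we repeat the argument.

(2) The assignment $I\mapsto(I\cap\wt A)\otimes\kappa$ on graded one-sided ideals preserves inclusions and Hilbert series, so $A_K$ is noetherian. Any nonzero homogeneous element of $A_K$ can be rescaled to lie in $\wt A$ and have nonzero reduction. Hence $A_K$ is a domain.
\end{proof}

Thus every $M\in\grmod A_K$ has a \emph{lattice} $\wt M=F/\wt N$ as in (1), with $\wt M\otimes K\cong M$. Its \emph{specialization} $\overline M=\wt M\otimes\kappa$ has the same Hilbert series as $M$. A free resolution of $\wt M$ induces free resolutions of $M$ and $\overline M$. For a right ideal $I$, we take $\wt I=I\cap\wt A$, so that $\overline I$ is a right ideal.

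\begin{lem}\label{lem.gen}
Suppose that $A_\kappa$ satisfies {\rm(B1)} and {\rm(B2)}.
\begin{enumerate}
\item $A_K$ satisfies {\rm(B1)} and {\rm(B2)}.
\item If $I$ is a graded right ideal of $A_K$ and $\overline I$ is almost free, then $I$ is almost free.
\item If $A_\kappa$ has the Bogomolov property, then so does $A_K$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Specialization preserves Hilbert series, and $(*)$ gives
\[\dim\Ext^q_{A_K}(M,A_K)_m\leq\dim\Ext^q_{A_\kappa}(\overline M,A_\kappa)_m.\]

(2) Let $\overline I\to A_\kappa(a)$ be an embedding with cokernel $T$, where $\GK T\leq d-3$. By (B2), $\Ext^1(\overline I,A_\kappa)\cong\Ext^2(T,A_\kappa)=0$. By $(*)$, the embedding lifts to $\wt I\to\wt A(a)$. We obtain a nonzero map $I\to A_K(a)$, whose cokernel has the Hilbert series of $T$.

(3) Given a field extension of $K$, choose a valuation ring of it that dominates $V$. Now apply (1) and (2).
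\end{proof}

\subsection{Model Algebras}

\begin{prop}\label{prop.model}
Every model algebra has the Bogomolov property.
\end{prop}

\begin{proof}
We may work over an algebraically closed extension $L$ of $k$. A quantum polynomial algebra of dimension $3$ remains a noetherian domain over $L$ by \cite{ATV1}, \cite{ATV2}. It is Auslander regular and Cohen--Macaulay \cite[Corollary 6.2]{Lev}. The other choices of $C$ are commutative Gorenstein domains.

A noetherian graded algebra is Auslander--Gorenstein and Cohen--Macaulay if its quotient by a homogeneous regular normal element of positive degree is so \cite[Theorem 5.10]{Lev}. Hence model algebras satisfy (B2). Condition (B1) follows by induction on $r$, by considering the kernel and the cokernel of multiplication by $y_r$. It remains to prove (B3), which is trivial for $C=L$.

\emph{Ore extensions.} Let $A=C'[y;\sigma]$, where $C'$ is a model algebra satisfying (B3), and let $I\subset A$ be a nonzero graded right ideal with $\disc I\leq0$. Extend scalars to $L((s))$, apply the automorphism $y\mapsto sy$, and specialize along $L[[s]]$. The result is the ideal spanned by the terms of lowest order in $y$ of the elements of $I$. By Lemma \ref{lem.gen}~(2), we may therefore assume that
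\[I=\bigoplus_{i\geq0}I_iy^i\]
for right ideals $I_0\subset I_1\subset\cdots$ of $C'$. After dividing on the left by a power of $y$, we may assume $I_0\neq0$.

Let $J$ be the stable value of this chain. The module $JA/I$ has Hilbert series $\sum_it^iH_{J/I_i}$. This sum is finite and each $J/I_i$ is a torsion $C'$-module, so $\GK JA/I\leq d-2$. Moreover $\disc JA=\disc J\geq0$. By \eqref{eq.disc}, we get $\disc J=0$ and $\GK JA/I\leq d-3$. Thus $J$ is almost free over $C'$. It follows that $JA\cong J\otimes_{C'}A$ is almost free, and hence so is $I$.

\emph{Plane curves.} Let $C=L[x,y,z]/(F)$, where $F$ is irreducible of degree $e$. We may assume that $F$ is monic in $z$. Put $P=L[x,y]$, and let $I'$ be the reflexive hull over $P$ of a nonzero graded ideal $I$. Then $I'$ is a torsion-free $C$-module of rank one, $I'/I$ is finite-dimensional, and
\[I'\cong\bigoplus_{i=1}^eP(-a_i),\qquad a_1\leq\cdots\leq a_e.\]
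If $a_{i+1}\geq a_i+2$, then the sum of the first $i$ summands is stable under $z$ for degree reasons. This is impossible, because every nonzero $C$-submodule of $I'$ has rank $e$ over $P$. Hence $a_j-a_i\leq j-i$ for $i<j$. From $\rho_{I'}=\sum_it^{a_i}/(1+t+\cdots+t^{e-1})$ we compute
\[\disc I'=\frac1{e^2}\sum_{i<j}\bigl((j-i)^2-(a_j-a_i)^2\bigr)\geq0.\]
If $\disc I\leq0$, then $I=I'$ by \eqref{eq.disc}, and the $a_i$ are consecutive integers. So $H_I=t^{a_1}H_C$, and $I$ is principal.

\emph{Commutative hypersurfaces.} Let $C=L[x_1,\dots,x_m]/(F)$. By Bertini's theorem, we may assume that $F(x_1,x_2,x_3,0,\dots,0)$ is irreducible. Consider the family over $L[s]_{(s)}$ defined by $F(x_1,x_2,x_3,sx_4,\dots,sx_m)$. Its special fiber satisfies (B3) by the two preceding steps, and its generic fiber is isomorphic to $C\otimes L(s)$. Apply Lemma \ref{lem.gen}~(2).

\emph{Quantum planes.} Let $C$ be a quantum polynomial algebra of dimension $3$, and let $\disc I\leq0$. Here $\rho_I\in\Z[t^{\pm1}]$. After a shift, $\rho_I\equiv1-c(1-t)^2$ modulo $(1-t)^3$, where $2c=\disc I\leq0$. Thus $\dim I_m=\dim C_m-c$ for $m\gg0$, and
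\[\sum_q(-1)^q\dim\Ext^q(\pi C,\cI)=1-c>0.\]
Comparing Hilbert functions shows that there is no nonzero map $\cI\to\pi C(-3)$. By Serre duality $\Ext^2(\pi C,\cI)=0$, so $\Hom(\pi C,\cI)\neq0$. We get an embedding $C_{\geq m}\to I$ for some $m$, with cokernel of GK dimension at most $1$. By (B2), the inclusion $C_{\geq m}\to C$ extends to a map $I\to C$. This map is injective and has finite-dimensional cokernel.
\end{proof}

\subsection{A Criterion for Freeness}
In this subsection and the next two, $A=S/(f)$ is a smooth hypersurface of degree $e$ which is a domain, and $d\geq4$. Put
\[\chi_m(M,N)=\sum_{q=0}^{d-1}(-1)^q\dim\Ext^q_A(M,N)_m.\]

\begin{lem}\label{lem.euler}
Let $M\in\grmod A$ have rank one. As $m\to\infty$,
\[\chi_m(M,M_\tau)=\dim A_m-\frac{e\,\disc M}{(d-3)!}\,m^{d-3}+O(m^{d-4}),\]
uniformly in the graded automorphism $\tau$.
\end{lem}

\begin{proof}
Expand $g(t)=H_M(t)\rho_M(t^{-1})$ as a Laurent series $\sum g_mt^m$. The module $M$ has a finite free resolution over $S$, and $H_M/H_S=(1-t^e)\rho_M$. Therefore
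\[\sum_q(-1)^q\dim\Ext^q_S(M,M_\tau)_m=g_m-g_{m+e}.\]
Since $f$ is regular and normal, there is a triangle
\[M_\varphi(-e)[1]\to M\otimes^{\mathrm L}_SA\to M\to\]
for a graded automorphism $\varphi$ of $A$. Apply $\RHom_A(-,M_\tau)$, and take $m_0$ as in Lemma \ref{lem.sec}~(2). For $m\geq m_0$ we obtain
\[\chi_m(M,M_\tau)-g_m=\chi_{m+e}(M,M_{\tau'})-g_{m+e},\]
where $\tau\mapsto\tau'$ is the bijection on automorphisms given by composing with $\varphi^{-1}$. So every value of the left side already occurs with $m_0\leq m<m_0+e$. For such $m$, a fixed free resolution of $M$ bounds $\chi_m(M,M_\tau)$ independently of $\tau$. Hence $\chi_m(M,M_\tau)=g_m+O(1)$ uniformly.

Now $g-H_A=H_A\cdot(\rho_M(t)\rho_M(t^{-1})-1)$. At $t=1$ this equals
\[-e\,\disc(M)(1-t)^{2-d}+O((1-t)^{3-d}).\]
Its other nonzero poles are simple and lie at roots of unity, so they contribute bounded terms to the coefficients. Since $d\geq4$, the formula follows.
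\end{proof}

Let $R=k[[s]]$ and $K=k((s))$. Fix a graded $R$-algebra $\wt A$, degreewise free of finite rank, with $\wt A/s\wt A=A$.

\begin{prop}\label{prop.free}
Assume that $A_K$ has the Bogomolov property. Let $M\in\grmod A_K$ be reflexive of rank one. Suppose that for infinitely many $m\geq0$ there is a graded $R$-automorphism $\tau$ of $\wt A$ with
\[\dim\Hom_{A_K}(M,M_\tau)_m\geq\dim A_m.\]
Then $M\cong A_K(a)$ for some $a\in\Z$.
\end{prop}

\begin{proof}
Let $N\in\grmod A_K$. Choose lattices $\wt M$ and $\wt N$ and a free resolution $\wt F$ of $\wt M$. Apply $(*)$ and Lemma \ref{lem.sec}~(2) to the complexes $\Hom_{\wt A}(\wt F,\wt N_\tau)_m$. For $m$ beyond a bound independent of $\tau$, we find that
\begin{equation}\label{eq.transfer}
\Ext^q_{A_K}(M,N_\tau)_m=0\quad(q\geq d),\qquad\chi_m(M,N_\tau)=\chi_m(\overline M,\overline N_{\overline\tau}).
\end{equation}

A reflexive module is a second syzygy. By (B2), we thus have $\GK\Ext^q(M,A_K)\leq d-3$ for $q\geq1$, that is, $\dim\Ext^q(M,A_K)_m=O(m^{d-4})$. Let $F_\bullet$ be a free resolution of $M$ with $d$-th syzygy $N$. Since $(F_p)_\tau\cong F_p$, dimension shifting gives
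\[\dim\Ext^q(M,M_\tau)_m\leq\sum_{p=0}^{d-1}\dim\Ext^{q+p}(M,F_p)_m+\dim\Ext^{q+d}(M,N_\tau)_m.\]
For $1\leq q\leq d-1$, the right side is $O(m^{d-4})$ uniformly in $\tau$, by \eqref{eq.transfer}. Using \eqref{eq.transfer} with $M$ in place of $N$, together with Lemma \ref{lem.euler}, we get
\[\dim\Hom_{A_K}(M,M_\tau)_m=\dim A_m-\frac{e\,\disc M}{(d-3)!}\,m^{d-3}+O(m^{d-4}).\]
The hypothesis forces $\disc M\leq0$. As $M$ is a shifted right ideal, (B3) embeds it in some $A_K(a)$ with cokernel of GK dimension at most $d-3$. By (B2), this embedding induces an isomorphism on duals. Hence $M\cong M^{**}\cong A_K(a)$.
\end{proof}

\subsection{Images of the Structure Sheaf}
Assume now that $\ell\neq0$, and put $l=|\ell|$. Let $B$ be a smooth hypersurface of degree $e$ which is a domain, and let $\Psi:\Db(\qgr B)\to\Db(\qgr A)$ be an equivalence. By Lemma \ref{lem.dim}, $A$ and $B$ have the same $d$, the same $\ell$ and the same Hilbert series. Put $E_j=\Psi(\cB(j))$.

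Let $\theta=(-)_\mu(l)$, where $\mu=\nu^{-1}$ if $\ell>0$ and $\mu=\nu$ if $\ell<0$. Since $\Psi$ commutes with Serre functors,
\[\theta E_j\cong E_{j+l},\qquad\theta\cA(a)\cong\cA(a+l),\qquad\Hom(E_i,E_j)=\check B_{ij}.\]
The functor $-\otimes_AQ$ is exact and kills finite-dimensional modules, so it is defined on $\Db(\qgr A)$.

\begin{lem}\label{lem.rank}
After composing $\Psi$ with a translation, the following hold.
\begin{enumerate}
\item Each $E_j\otimes Q$ has cohomology only in degree $0$, and this cohomology has rank one.
\item Every nonzero morphism $E_i\to E_j$ is generically an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
Represent an object $E$ by a bounded above complex $P$ of finitely generated free modules. The cohomology of $P$ and of $P^*$ commutes with localization. Hence every nonzero homogeneous vector in $H^q(E\otimes Q)$ has a nonzero multiple that is induced by a morphism $\cA(a)\to E[q]$. Likewise, every nonzero homogeneous functional on it has a nonzero multiple that is induced by a morphism $E[q]\to\cA(a)$.

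Let $J$ be the set of $j$ with $E_j\otimes Q\neq0$. It is stable under translation by $\pm l$. Since $B$ is smooth, the $\cB(j)$ generate $\Db(\qgr B)$ as a thick subcategory, so $J\neq\emptyset$.

Suppose that $H^p(E_i\otimes Q)\neq0$ and $H^q(E_j\otimes Q)\neq0$. Choose generically nonzero morphisms $v:E_i[p]\to\cA(a)$ and $u:\cA(a')\to E_j[q]$. For $m\gg0$, we compose $v$, a nonzero map $\cA(a)\to\cA(a'+ml)$, and $\theta^mu$. The result is a nonzero element of $\Ext^{q-p}(\cB(i),\cB(j+ml))$, so $p=q$. We may thus assume that all generic cohomology lies in degree $0$.

Next let $i,j\in J$ and $b:E_i\to E_j$. We claim that $b=0$ if there are generically nonzero morphisms $u:\cA(a)\to E_i$ and $v:E_j\to\cA(a')$ such that $vbu$ is generically zero. Indeed, $vbu$ is an element of $A_{a'-a}$, so $vbu=0$. Using powers of $\theta$ as above, we find generically nonzero morphisms $v':E_{i'}\to\cA(a)$ and $u':\cA(a')\to E_{j'}$. Then $uv'$ and $u'v$ are nonzero homogeneous elements of $B$, and $(u'v)\,b\,(uv')=0$. Since $B$ is a domain, the claim follows.

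If $H^0(E_j\otimes Q)$ had rank at least two, the claim would apply to $b=\mathrm{id}$, which is absurd. So this rank is one for $j\in J$, and the claim proves (2) for $i,j\in J$. Finally, given any $j$, choose $i<j<i'$ with $i,i'\in J$. A composite of nonzero morphisms $E_i\to E_j\to E_{i'}$ is nonzero, hence generically nonzero. Thus $j\in J$.
\end{proof}

\subsection{Lifting}

\begin{lem}\label{lem.nu}
The Nakayama automorphism of $A$ lifts to a graded $R$-automorphism of $\wt A$.
\end{lem}

\begin{proof}
The module $\wt A/\wt A_{\geq i}$ has a free resolution as in Lemma \ref{lem.spec}. Modulo $s$, the dual complex has cohomology only in degree $d$. By $(*)$, the bimodule $W_i=\Ext^d_{\wt A}(\wt A/\wt A_{\geq i},\wt A)$ is degreewise finite free over $R$, and $W_i/sW_i=\Ext^d_A(A/A_{\geq i},A)$.

In each degree, the maps $W_i\to W_{i+1}$ are isomorphisms modulo $s$ for $i\gg0$, hence isomorphisms. The graded $R$-dual $W$ of $\varinjlim W_i$ is therefore degreewise finite free, and $W/sW\cong A_\nu(-\ell)$. By Nakayama's lemma and a count of ranks, a lift of the generator freely generates $W$ on each side. So $W\cong\wt A_{\wt\nu}(-\ell)$ for a lift $\wt\nu$ of $\nu$.
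\end{proof}

We use this lift to define $\theta$ on modules over $\wt A$ and over $A_K$.

\begin{lem}\label{lem.lift}
There are bounded above complexes $\wt P_j$ $(j\in\Z)$ of finitely generated graded free $\wt A$-modules, with reductions $P_j=\wt P_j/s\wt P_j$, such that the following hold.
\begin{enumerate}
\item $\pi P_j\cong E_j$ and $\wt P_{j+l}=\theta\wt P_j$.
\item For $i\leq j$, the $R$-module $\wt B_{ij}$ of homotopy classes of maps $\wt P_i\to\wt P_j$ of degree zero is finite free. Reduction identifies $\wt B_{ij}/s\wt B_{ij}$ with $\check B_{ij}$, compatibly with composition.
\item $H^0(\wt P_j\otimes K)$ has rank one. Every nonzero element of $\wt B_{ij}$ induces a generic isomorphism $H^0(\wt P_i\otimes K)\to H^0(\wt P_j\otimes K)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $N_j=\RG_{\geq-j}E_j$, so that $\theta N_j\cong N_{j+l}$. By Lemma \ref{lem.sec}~(1), for $i\leq j$ we have
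\[\Hom(N_i,N_j[q])\cong\Ext^q_{\qgr B}(\cB(i),\cB(j)).\]
This is $\check B_{ij}$ for $q=0$. It vanishes for $q=-1,1,2$ by \eqref{eq.coh}, because $d\geq4$.

(1) For $0\leq j<l$, let $P_j$ be a free resolution of $N_j$. Lift its terms to free $\wt A$-modules, and its differential to a map $\partial$. If $\partial^2=s^rh$ with $r\geq1$, then $h$ reduces to a $2$-cocycle in $\Hom^\bullet(P_j,P_j)_0$. This cocycle is a coboundary, so we can change $\partial$ by a multiple of $s^r$ to make $\partial^2$ divisible by $s^{r+1}$. The process converges, since $R$ is complete. We obtain $\wt P_j$ for $0\leq j<l$, and we define the other complexes by applying powers of $\theta$.

(2) The terms of $C=\Hom^\bullet(\wt P_i,\wt P_j)_0$ are products of finite free $R$-modules. Hence they are torsion-free and $s$-adically complete, and $C/sC=\Hom^\bullet(P_i,P_j)_0$. Since $H^1(C/sC)=0$, successive approximation lifts a basis of $H^0(C/sC)$ to cocycles of $C$. By successive approximation again, their classes generate $H^0(C)$. Since $H^{-1}(C/sC)=0$, multiplication by $s$ is injective on $H^0(C)$. This proves (2).

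(3) For a map $\phi$ of finitely generated free $\wt A$-modules, the rank of $\phi\otimes K$ over $A_K$ is at least the rank of $\phi\otimes k$ over $A$. Indeed, the corresponding inequality holds in every degree, and ranks can be read off from Hilbert series.

By Lemma \ref{lem.rank}, $P_j$ is generically exact outside degree $0$. Every differential starts or ends in a nonzero degree, so none of them can have larger rank over $A_K$. Hence $\wt P_j\otimes K$ has the same generic cohomology ranks as $P_j$.

If $b\in\wt B_{ij}\setminus s\wt B_{ij}$, then the cone of its reduction is generically exact by Lemma \ref{lem.rank}~(2). The same inequality shows that the cone of $b\otimes K$ is generically exact. Every nonzero element of $\wt B_{ij}$ is a power of $s$ times such a $b$.
\end{proof}

\subsection{Main Result}
By Proposition \ref{prop.model}, the following theorem contains Theorem \ref{thm.intro} and Corollary \ref{cor.intro}.

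\begin{thm}\label{thm.main}
Let $A$ and $B$ be smooth hypersurfaces of degree $e$ which are domains. Suppose that $A$ has $n\geq5$ variables, that $e\neq n$, and that $A$ is a deformation of an algebra $A'$ with the Bogomolov property. Then the following are equivalent.
\begin{enumerate}
\item $B$ is isomorphic to a Zhang twist of $A$.
\item $\GrMod A\cong\GrMod B$.
\item $\qgr A\cong\qgr B$.
\item $\Db(\qgr A)\cong\Db(\qgr B)$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma \ref{lem.twist} gives (1)$\Rightarrow$(2). An equivalence as in (2) preserves noetherian objects and objects of finite length, so (2)$\Rightarrow$(3). The implication (3)$\Rightarrow$(4) is clear. We assume (4) and prove (1).

Any two points of an irreducible variety lie in the image of a smooth connected curve. We may therefore assume that $A$ and $A'$ are the fibers at points $p$ and $p'$ of a family over a smooth connected curve $T$. Let $\wt A$ be the pullback of this family to $R=\widehat{\mathcal O}_{T,p}\cong k[[s]]$. The fraction field $K$ of $R$ contains $k(T)$, so it has a valuation ring $V$ dominating $\mathcal O_{T,p'}$. The pullback of the family to $V$ has generic fiber $A_K$, and its special fiber is a scalar extension of $A'$. By Lemma \ref{lem.gen}~(3), $A_K$ has the Bogomolov property.

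Take $\wt P_j$ as in Lemma \ref{lem.lift}, and put
\[M_j=H^0(\wt P_j\otimes K)^{**}.\]
These are reflexive modules of rank one with $M_{j+l}\cong\theta M_j$. By Lemma \ref{lem.lift}~(3), the natural map $\wt B_{ij}\otimes K\to\Hom(M_i,M_j)_0$ is injective. Hence
\begin{equation}\label{eq.many}
\dim\Hom(M_i,M_j)_0\geq\dim B_{j-i}=\dim A_{j-i}\qquad(i\leq j).
\end{equation}
Applying this to the pairs $(j,j+ml)$ with $m\geq0$, we see from Proposition \ref{prop.free} that $M_j\cong A_K(a_j)$ for some $a_j$. We have $a_{j+l}=a_j+l$. Moreover $a_{j+1}>a_j$, by \eqref{eq.many} and $\dim A_1\geq2$. Therefore $a_j=j+c$ for a constant $c$.

It remains to return to the special fiber. The module $U_j=H^0(\wt P_j)$ is finitely generated, by Lemma \ref{lem.spec} applied to the module of cycles. Let
\[\psi_j:U_j\to M_j\cong A_K(j+c)\]
be the natural map. Rescale the last isomorphism by a power of $s$, so that the image of $\psi_j$ lies in $\wt A(j+c)$ but not in $s\wt A(j+c)$. Each $b\in\wt B_{ij}$ acts from $M_i$ to $M_j$ as left multiplication by an element $\Phi(b)\in(A_K)_{j-i}$, and
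\[\psi_j\circ H^0(b)=\Phi(b)\,\psi_i.\]
The image of $\psi_i$ contains a homogeneous element outside $s\wt A$, and $A$ is a domain. Hence $\Phi(b)\in\wt A$. Reducing modulo $s$, we obtain linear maps $\overline\Phi:\check B_{ij}\to\check A_{ij}$ that are compatible with composition.

The module $U_j/sU_j$ embeds in $H^0(P_j)$, which has rank one. It also has the nonzero map $\overline\psi_j$ to $A(j+c)$. Thus both of these maps are generic isomorphisms. A nonzero element $\overline b\in\check B_{ij}$ induces a generic isomorphism $H^0(P_i)\to H^0(P_j)$, by Lemma \ref{lem.rank}~(2). It follows that $\overline\Phi(\overline b)\neq0$. So the maps $\overline\Phi$ are injective, and they are bijective because $H_A=H_B$. Lemma \ref{lem.twist} now gives (1).
\end{proof}

\begin{ex}\label{ex.list}
The following algebras are deformations of model algebras.
\begin{enumerate}
\item The Sklyanin algebras of any dimension \cite{TV}. When the translation varies over the elliptic curve, they form a flat family that contains the polynomial algebra. Translations of finite order are included.
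\item Regular graded Clifford algebras \cite{LB}, for $\operatorname{char}k\neq2$. The relations
\[x_ix_j+x_jx_i=\sum_{p=1}^nc_{ij}^py_p,\]
with $y_1,\dots,y_n$ central of degree $2$, define a flat family over the affine space of symmetric constants $c^p_{ij}$. It contains the skew polynomial algebra with $x_ix_j=-x_jx_i$ for $i\neq j$.
\item Quantum polynomial algebras with relations $x_jx_i=q_{ij}x_ix_j+(\text{terms of lower weight})$, where $q_{ij}\neq0$, for some integer weighting of the variables. Here one uses the Rees family of the weight filtration. Examples are quantum matrix algebras and homogenized enveloping algebras of finite-dimensional Lie algebras.
\item Graded Ore extensions $C[y;\sigma,\delta]$, with $\deg y=1$, of quantum polynomial algebras of dimension $3$. Here one rescales $\delta$.
\end{enumerate}
\end{ex}

\section{Classification of Skew Quadric Hypersurfaces}

We use Notation \ref{ntn.skew} and assume $\operatorname{char}k\neq2$. Every $A_\e$ is smooth \cite[Theorem 1.4]{HU1}, and a mutation replaces $A_\e$ by a Zhang twist \cite[proof of Lemma 4.1]{U}.

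\begin{lem}\label{lem.dich}
Let $n\geq3$, and let $r$ be as in Theorem \ref{thm.U}. After mutations and a permutation of the variables, one of the following holds.
\begin{enumerate}
\item $G_\e$ has no edges, and $r=n-1$.
\item $\e_{12}=\e_{13}=\e_{23}=1$ and $r<n-1$. In this case $A_\e$ is a domain and a deformation of a model algebra.
\end{enumerate}
\end{lem}

\begin{proof}
By Theorem \ref{thm.U}~(1), the rank of $K_0(\qgr A_\e)$ is $n-2+2^r$, so mutations preserve $r$. Mutate so that the vertex $n$ is isolated. Row and column operations then give $r=n-1-r'$, where $r'$ is the rank over $\mathbb F_2$ of the adjacency matrix of $G_\e$. If there is no edge, we are in case (1). If there is an edge $ij$, then $r<n-1$, and the mutation at $n$ makes $i,j,n$ a triangle. We relabel these vertices as $1,2,3$.

In the latter case, consider the flat family over $k[s]$ given by
\[S_\e[s]/\bigl(x_1^2+x_2^2+x_3^2+s^2(x_4^2+\cdots+x_n^2)\bigr).\]
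Its fiber at $s=1$ is $A_\e$. Its fiber at $s=0$ is an iterated Ore extension of the commutative domain $k[x_1,x_2,x_3]/(x_1^2+x_2^2+x_3^2)$ by sign changes, hence a model algebra. Its generic fiber is isomorphic to $A_\e\otimes k(s)$, so $A_\e$ is a domain by Lemma \ref{lem.spec}~(2).
\end{proof}

\begin{lem}\label{lem.lin}
Let $n\geq4$, and suppose that $A_\e$ and $A_{\e'}$ are domains. If $A_{\e'}$ is isomorphic to a Zhang twist of $A_\e$, then $G_\e$ and $G_{\e'}$ are mutation equivalent.
\end{lem}

\begin{proof}
Partition the indices into classes on which the rows of $\e$ are proportional. After mutations, we may assume that rows in the same class are equal. Then $\e_{ij}=\e_{ab}$ depends only on the classes $a$ of $i$ and $b$ of $j$. Write $W=(A_\e)_1=\bigoplus_aW_a$ for the corresponding decomposition. Do the same for $\e'$.

The space of quadratic relations of $A_\e$ is
\[Z=\Bigl\{\sum Y_{ij}\,x_i\otimes x_j\ \Big|\ Y_{11}=\cdots=Y_{nn},\ \ Y_{ij}+\e_{ij}Y_{ji}=0\ \ (i\neq j)\Bigr\}.\]
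By Lemma \ref{lem.twist}, there are linear isomorphisms $g,h:W\to W'$ with $(g\otimes h)Z=Z'$. Call a pair of nonzero elements $z,z'\in W$ \emph{normal} if $zW=Wz'$ in $(A_\e)_2$. The map $(z,z')\mapsto(gz,hz')$ is a bijection between the normal pairs of the two algebras.

We claim that $(z,z')$ is normal if and only if $z$ and $z'$ are proportional and lie in some $W_a$. Such pairs are clearly normal. Conversely, let $(z,z')$ be normal. Since $A_\e$ is a domain, the equation $zv=v'z'$ defines a linear automorphism $v\mapsto v'$ of $W$. Regard the coordinates $v_i$ and $v_i'$ as linear forms in $v$. The condition $z\otimes v-v'\otimes z'\in Z$ says that, for some linear form $\lambda$,
\begin{align}
z_iv_i-z_i'v_i'&=\lambda&&\text{for all }i,\label{eq.diag}\\
z_iv_j-z_j'v_i'+\e_{ij}(z_jv_i-z_i'v_j')&=0&&\text{for }i\neq j.\label{eq.off}
\end{align}

Suppose that $\lambda\neq0$. If $z_i'=0$, then $\lambda=z_iv_i$, so this happens for at most one $i$. In the same way, $z_i=0$ for at most one $i$. Thus there is an index $p$ such that $v_p$ occurs in $\lambda$ and $z_i'\neq0$ for all $i\neq p$. For distinct $i,j\neq p$, use \eqref{eq.diag} to eliminate $v_i'$ and $v_j'$ from \eqref{eq.off}. Comparing first the coefficients of $v_p$ and then those of $v_i$, we get
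\[(z_j')^2=-\e_{ij}(z_i')^2,\qquad z_i/z_i'=\e_{ij}z_j/z_j'.\]
Take three distinct indices $i,j,m\neq p$. The first relation gives $\e_{ij}\e_{jm}\e_{mi}=-1$. The second then gives $z_i=z_j=z_m=0$, a contradiction.

Hence $\lambda=0$. By \eqref{eq.diag}, $z$ and $z'$ have the same support. For $i$ in the support, \eqref{eq.diag} and \eqref{eq.off} give
\[v_j'=(z_i/z_i')\,\e_{ij}v_j\qquad\text{for all }j.\]
So the rows of $\e$ indexed by the support are proportional, hence equal, and $z_i/z_i'$ is constant on the support. This proves the claim.

By the claim, after relabeling the classes we have $gW_a=W_a'$, and $h=c_ag$ on $W_a$ for scalars $c_a\neq0$. For $a\neq b$, take nonzero $u\in W_a$ and $v\in W_b$. Applying $g\otimes h$ to $u\otimes v-\e_{ab}v\otimes u\in Z$ gives
\[c_b\,g(u)g(v)=\e_{ab}c_a\,g(v)g(u)\qquad\text{in }A_{\e'}.\]
Since $A_{\e'}$ is a domain, $\e_{ab}'=\e_{ab}c_a/c_b$. Thus all ratios $c_a/c_b$ are $\pm1$. Up to a permutation, $\e'$ is obtained from $\e$ by mutating at all vertices of the classes $a$ with $c_a=-c_1$.
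\end{proof}

\begin{thm}\label{thm.skew}
Let $\e$ and $\e'$ have sizes $n,n'\geq3$. The following are equivalent.
\begin{enumerate}
\item $G_\e$ and $G_{\e'}$ are mutation equivalent.
\item $\GrMod A_\e\cong\GrMod A_{\e'}$.
\item $\qgr A_\e\cong\qgr A_{\e'}$.
\item $\Db(\qgr A_\e)\cong\Db(\qgr A_{\e'})$.
\end{enumerate}
\end{thm}

\begin{proof}
Mutations are twists, so (1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(4). Assume (4). Then $n=n'$ by Lemma \ref{lem.dim}. The two algebras have the same $r$, by comparing the ranks of the Grothendieck groups. After mutations, they therefore fall into the same case of Lemma \ref{lem.dich}.

In case (1) of that lemma, both graphs have no edges. In case (2) with $n=3$, both are triangles. For $n=4$, we apply Theorem \ref{thm.U}~(2). In case (2) with $n\geq5$, Theorem \ref{thm.main} shows that $A_{\e'}$ is isomorphic to a Zhang twist of $A_\e$, and Lemma \ref{lem.lin} gives (1).
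\end{proof}

Mutation of graphs is Seidel switching, and switching classes are equal in number to Euler graphs \cite{MS}. Hence the numbers of inequivalent categories $\Db(\qgr A_\e)$ for $n=3,4,5,6,7,8$ are $2,3,7,16,54,243$.

\end{document}
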